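\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mycase}[1]{\medskip\noindent$\bullet$ \emph{Case #1}}

\begin{document}

\title{Few Orbits, Few Surfaces: locating the highly symmetric self-trial, self-dual, and self-Petrial ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many surfaces carry a self-trial ribbon graph with any prescribed bound on its number of flag orbits. Regular maps with a triality but no duality (Class III) have seemed rare ever since Wilson found the first pair, whereas Abrams and Ellis-Monaghan showed that small Class III graphs abound once regularity is dropped. We prove a precise form of this rarity and find where it ends. Of the closed surfaces with $0<-\chi\le X$, only $X^{1/3+o(1)}$ carry a self-trial graph with at most three flag orbits, and regular maps of Class III already account for this many. With four orbits, Class III graphs appear on a positive proportion of the orientable surfaces. For non-orientable surfaces there is an intermediate range: the count has order $X/\sqrt{\log X}$ for four or five orbits, and becomes linear only at six. We also classify the self-trial regular maps of negative squarefree Euler characteristic, and deduce that Wilson's original two maps are the only ones of Class III. Finally, we show that self-dual regular maps occur on $X^{1/2+o(1)}$ of the non-orientable surfaces, while those carrying a self-Petrial regular map have a natural density strictly between $0$ and $1$.
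\end{abstract}

\maketitle

\section{Introduction}

Geometric duality and Petrie duality generate a group of six operations on embedded graphs, introduced by Wilson \cite{Wil79}, whose elements of order three are the trialities. A graph fixed by the trialities but by no duality is said to be of Class III. Wilson at first suspected that no regular map has this property, and then found one dual pair, of Euler characteristic $-70$. Jones and Poulton \cite{JP10} constructed infinite families of these apparently rare maps. Abrams and Ellis-Monaghan \cite{AEM} then removed the hypothesis of regularity and found a very different picture, with many Class III graphs having few edges and low genus. Following them, we refer to all these dualities and trialities as \emph{twualities}.

Two questions are left by this contrast. In what sense are the regular examples rare, and how much symmetry must be given up before the rarity disappears? Here we answer both, by counting the surfaces on which self-trial graphs occur. We measure symmetry by the number $k$ of orbits of the automorphism group on flags, as in \cite{OPW}, so that regular maps have $k=1$ and every graph has some $k$. Table \ref{tab} gives the answer for every $k$. The three orders of growth in it are the same whether we count all self-trial graphs or only those of Class III.

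\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Bound on flag orbits & Orientable & Non-orientable\\ \hline\hline
$k=1,2,3$ & $X^{1/3+o(1)}$ & $X^{1/3+o(1)}$\\ \hline
$k=4,5$ & $\asymp X$ & $\asymp X/\sqrt{\log X}$\\ \hline
$k\ge6$ & $\asymp X$ & $\asymp X$\\ \hline
\end{tabular}
\medskip
\caption{The number of surfaces with $0<-\chi\le X$ carrying a self-trial graph with at most $k$ flag orbits.}\label{tab}
\end{table}

For regular maps the same ideas give exact results as well. No orientable surface of genus $g\ge2$ with $g-1$ squarefree carries a self-trial regular map, and Wilson's pair are the only Class III regular maps of negative squarefree Euler characteristic. We also treat the twualities of order two on non-orientable surfaces, where geometric and Petrie duality turn out to behave quite differently from one another.

Which surfaces carry regular maps is an old question \cite{CE,WB}. The classifications for infinite families of surfaces begin with Breda d'Azevedo, Nedela and \v{S}ir\'a\v{n} \cite{BNS} and Conder, \v{S}ir\'a\v{n} and Tucker \cite{CST}, and have recently been extended in \cite{CGS,LT}. They concern Euler characteristics with very few distinct prime factors. Our classification assumes a triality, but covers a set of surfaces of density $6/\pi^2$. Its strategy of passing from the Euler characteristic to the Sylow subgroups is that of \cite{BNS}. The closest precedent for our counting results is the theorem of Larsen \cite{Lar} that $\sum g^{-s}$, taken over the genera of Hurwitz surfaces, has abscissa of convergence $1/3$. We take from it the idea of counting group orders by separating the simple composition factors from the remaining primes. There the type of the map is fixed, whereas here the valencies are unrestricted and the graphs need not be regular.

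Our arguments rest on one observation. A triality permutes the three involutions of a Klein four-group cyclically, and this cannot happen inside $GL_2(p)$ for odd $p$, since one of the three would be the scalar $-1$. Thus most primes that divide the order of the automorphism group must divide it three times. With four or five orbits a prime may divide the order only once, but on a non-orientable surface it must then be $1$ modulo $3$. This is the source of the factor $\sqrt{\log X}$. The upper bounds use the classification of finite simple groups.

Sections \ref{sec:flags} and \ref{sec:wilson} recall flags and twualities, and Section \ref{sec:framework} sets up the group theory. The main result is Theorem \ref{main}, whose upper bounds are proved in Section \ref{sec:scarce} and whose lower bounds come from the families of Section \ref{sec:new}. The classification is Theorem \ref{squarefree}, and the twualities of order two are the subject of Theorem \ref{dualities}. Section \ref{sec:further} lists some questions that remain.

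\section{Ribbon graphs and flags}\label{sec:flags}

By a \emph{graph} we mean a connected ribbon graph with at least one edge, or equivalently a map on a closed surface. We use the standard description by permutations \cite{JT,JP10}.

The \emph{flags} of a graph $\M$ are the four corners of each of its edge discs. There are three fixed-point-free involutions on the flags. The first, $x$, exchanges the two flags at the same end of an edge. The second, $y$, exchanges the two on the same side of an edge. The third, $t$, exchanges flags joined by an arc of a vertex boundary lying between consecutive edge ends. Put $z=xy=yx$. The group $V=\{1,x,y,z\}$ acts freely, and its orbits are the edges. The orbits of $\langle x,t\rangle$, $\langle y,t\rangle$ and $\langle z,t\rangle$ are the vertices, faces and Petrie walks. The \emph{monodromy group} $\langle x,y,t\rangle$ is transitive, and any permutations with these properties define a graph. The graph is orientable if and only if its flags can be $2$-colored so that each of $x,y,t$ changes the color.

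The group $A=\Aut\M$ consists of the permutations commuting with $x,y,t$, and it acts freely on the flags. We write $N=-\chi(\M)$. When $N>0$, the Hurwitz bound is
\begin{equation}\label{hurwitz}
|A|\le84N.
\end{equation}

If $A$ is transitive, then $\M$ is a \emph{regular map}. Its monodromy group $G$ is then isomorphic to $A$, and we may identify the flags with $G$. Writing $d=\ord(xt)$ and $\ell=\ord(yt)$, we have
\begin{equation}\label{euler}
N=|G|\Bigl(\frac14-\frac1{2d}-\frac1{2\ell}\Bigr).
\end{equation}
A regular map is orientable if and only if some homomorphism $G\to\{\pm1\}$ sends $x,y,t$ to $-1$.

Throughout, $D_m$ is the dihedral group of order $2m$, $m_p$ is the $p$-part of $m$, and $\sigma_0(m)$ is the number of divisors of $m$. We write $f\asymp g$ if $f\ll g\ll f$.

\section{Twualities and the Wilson group action}\label{sec:wilson}

The geometric dual exchanges the roles of $x$ and $y$, and the Petrial exchanges those of $y$ and $z$. Thus $\M$ is self-dual if some permutation of its flags commutes with $t$ and conjugates $x$ and $y$ to each other, and similarly for self-Petrial. It is \emph{self-trial} if it has a \emph{triality}, that is, a permutation $\theta$ of the flags commuting with $t$ and conjugating $x\mapsto y\mapsto z\mapsto x$. A self-trial graph is of Class IV if it is self-dual, and of Class III otherwise. A triality normalizes $A$, and if $a\in A$ and $j\equiv1\pmod3$ then $a\theta^j$ is again a triality.

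For regular maps these conditions say that $G$ has an automorphism fixing $t$ and permuting $x,y,z$ in the required way. In a self-trial regular map $xt$, $yt$ and $zt$ have a common order $n$, and
\begin{equation}\label{eulertrial}
N=|G|\,\frac{n-4}{4n}.
\end{equation}
If such a map is orientable, then the orientation character and its two images under the triality are independent, so $G/G'\cong C_2^3$.

Let $\W$ be Wilson's map. It is regular and of Class III, with $n=9$ and group $L=PSL_2(8)$ of order $504$. It and its dual are the only Class III regular maps with this group \cite[Section 3]{JP10}. The following variant of a construction in \cite[Section 4]{JP10} lets us destroy dualities without losing symmetry.

\begin{lemma}\label{product}
Let $\M$ be a self-trial graph with $k$ flag orbits whose monodromy group $H$ has no composition factor $L$. Let $x,y,t$ act diagonally on pairs consisting of a flag of $\M$ and a flag of $\W$. The result is a Class III graph $\M\times\W$ with at most $k$ flag orbits, which is orientable if and only if $\M$ is. Each vertex or face of $\M$ of degree $d$ is covered by ones of degree $\operatorname{lcm}(d,9)$.
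\end{lemma}

\begin{proof}
Since $H$ and $L$ have no common nontrivial quotient, the monodromy group is $H\times L$, which is transitive. The group $\Aut\M\times\Aut\W$ has $k$ orbits, and trialities of the two factors combine to a triality. A duality would induce an automorphism of $H\times L$ fixing $t$ and exchanging $x,y$. This would preserve $H$, the only normal subgroup with quotient $L$, and so $\W$ would be self-dual, which it is not.

An orientation of $\M$ lifts to the product. Conversely, an orientation of the product is preserved by $\Aut\W$, which has no subgroup of index two, so it descends to $\M$. The degrees are the cycle lengths of $xt$ and $yt$.
\end{proof}

\section{An algebraic framework for self-trial graphs with few orbits}\label{sec:framework}

We first describe the automorphism group of a self-trial graph with few flag orbits, and then examine the primes dividing its order.

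\begin{definition}
Let $\theta$ be an automorphism of a finite group. A Klein four-subgroup is \emph{rotated} if $\theta$ permutes its three involutions cyclically.
\end{definition}

\begin{proposition}\label{types}
Let $\M$ be a self-trial graph with $k\le5$ flag orbits. Then $k\ne3$, and $A=\Aut\M$ has an automorphism $\theta$ with the following properties.
\begin{enumerate}
\item If $k\le2$, then $A$ is generated by rotated four-groups and at most one further involution.
\item If $k=4$, then $A$ is generated by involutions $t_x,t_y,t_z$, where $\theta$ sends $t_x\mapsto t_y\mapsto t_z\mapsto t_x$, and an involution $s$ fixed by $\theta$. The graph is orientable if and only if some homomorphism $A\to\{\pm1\}$ sends all four to $-1$.
\item If $k=5$, then $A$ is generated by such $t_x,t_y,t_z$ and a rotated four-group.
\end{enumerate}
In the last two cases, taking $s$ to be a suitable involution of the four-group when $k=5$, we have
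\begin{equation}\label{euler45}
N=|A|\Bigl(\frac k4-\frac1a-\frac1b\Bigr),\qquad\text{where } a=\ord(st_x),\quad b=\ord(t_yt_z).
\end{equation}
\end{proposition}

\begin{proof}
Choose a triality $\theta$ whose order is a power of $3$. Then $V$, $t$ and $\theta$ all act on the set $\Omega$ of flag orbits, and $\langle V,t\rangle$ is transitive there.

If $V$ acts trivially on $\Omega$, then $k\le2$ and $\theta$ fixes every point. Suppose that $V$ acts nontrivially. Its orbits of size two come in threes, since $\theta$ permutes their stabilizers cyclically, so there are none. Hence $V$ has one orbit of size four, together with a fixed point $o'$ if $k=5$. On the orbit of size four, $\theta$ fixes one point $o$ and cycles $xo,yo,zo$. Since $t$ commutes with $\theta$, it fixes these last three points. It fixes $o$ if $k=4$, and exchanges $o$ with $o'$ if $k=5$.

In every case we may compose $\theta$ with an element of $A$ so that it fixes a flag $f$, lying in $o$ when $k\ge4$. It then fixes $tf$ too. We let $\theta$ act on $A$ by conjugation.

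Suppose that $\theta$ fixes a flag $f'$ with $Vf'\subseteq Af'$. The elements of $A$ carrying $f'$ into $Vf'$ then form a rotated four-group. This applies to $f$ if $k\le2$, and to $tf$ if $k=2$ or $5$. If $k=1$ or $4$, define $s\in A$ by $sf=tf$. If $k=5$, define $s$ by $s(tf)=x(tf)$. If $k\ge4$, define $t_v\in A$ by $t_v(vf)=t(vf)$ for $v=x,y,z$. These are involutions on which $\theta$ acts as stated.

Represent the flag orbits by $f$ if $k=1$, by $f,tf$ if $k=2$, by the flags of $Vf$ if $k=4$, and by these and $tf$ if $k=5$. The images of the representatives under the subgroup generated by the elements just defined form a set closed under $x,y,t$. This set contains every flag, so the subgroup is $A$.

Let $k=4$. On an orientable surface $s,t_x,t_y,t_z$ all reverse the orientation. Conversely, given a homomorphism $\epsilon$ sending them to $-1$, color the flags $gf,gzf$ by $\epsilon(g)$ and the flags $gxf,gyf$ by $-\epsilon(g)$, for $g\in A$.

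Finally, for $k\ge4$ there are two orbits of vertices, with stabilizers $\langle s,t_x\rangle$ and $\langle t_y,t_z\rangle$ of orders $2a$ and $2b$. There are as many faces as vertices, and there are $k|A|/4$ edges. This gives \eqref{euler45}.
\end{proof}

The last two paragraphs of this proof apply equally to any group of automorphisms having the stated orbits and generators.

\begin{definition}
A prime $p\ge5$ is a \emph{solvable prime} of a finite group $A$ if it divides $|A|$ but divides the order of no nonabelian composition factor. We write $\mu(A)$ for the product of the solvable primes whose squares do not divide $|A|$.
\end{definition}

As usual, $O_{p'}(A)$ denotes the largest normal subgroup of order prime to $p$.

\begin{lemma}\label{dihedral}
If $A$ is generated by involutions and $p$ is a prime dividing $\mu(A)$, then $A/O_{p'}(A)\cong D_p$.
\end{lemma}

\begin{proof}
The group $A$ is $p$-solvable, so by the Hall--Higman lemma $A/O_{p'}(A)$ has a self-centralizing normal subgroup of order $p$. The quotient by this subgroup is cyclic. It is generated by elements of order at most two, and is nontrivial because $C_p$ is not generated by involutions. So it has order two.
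\end{proof}

\begin{lemma}\label{ranktwo}
Let $B$ be a $\theta$-invariant normal section of $A$ that is elementary abelian of order $p$ or $p^2$, where $p$ is odd. Then every rotated four-group acts trivially on $B$.
\end{lemma}

\begin{proof}
The images of the three involutions in $GL(B)$ are conjugate under the action of $\theta$. If one is trivial, all are. Otherwise they are distinct and simultaneously diagonalizable, so $|B|=p^2$ and one of them is $-1$. But $-1$ is conjugate only to itself.
\end{proof}

\begin{proposition}\label{cubes}
Suppose that $A$ is generated by rotated four-groups and at most one further involution. Then $p^3$ divides $|A|$ for every solvable prime $p$ of $A$.
\end{proposition}

\begin{proof}
Let $K$ be the smallest normal subgroup of $A$ of index prime to $p$. It is nontrivial and $p$-solvable, and has no nontrivial quotient of order prime to $p$. Hence $B=K/K'K^p$ is nontrivial. Suppose that $|B|\le p^2$. In $A/K'K^p$, let $H$ be the normal closure of the images of the rotated four-groups. It has index at most two, so it contains $B$ as a Sylow $p$-subgroup. By Lemma \ref{ranktwo}, $B$ is central in $H$, and hence is a direct factor of $H$. This is impossible, since $H$ is generated by involutions.
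\end{proof}

For $e=2,3$, let $\cF_e$ be the set of integers $ruv$ where $r$ is a product, possibly empty, of orders of nonabelian finite simple groups, every prime factor of $u$ divides $6r$, and every prime factor of $v$ occurs to at least the $e$th power. Then $|A|/\mu(A)\in\cF_2$ for every finite group $A$, and $|A|\in\cF_3$ in the situation of Proposition \ref{cubes}.

\begin{lemma}\label{sparse}
For $\lambda>1/e$ and any constant $C$, the series $\sum_{w\in\cF_e}\sigma_0(w)^Cw^{-\lambda}$ converges.
\end{lemma}

\begin{proof}
Since $\sigma_0(w)\ll w^\varepsilon$ for every $\varepsilon>0$, we may take $C=0$. The sum over $v$ is
\[
\prod_p\Bigl(1+\frac{p^{-e\lambda}}{1-p^{-\lambda}}\Bigr)<\infty.
\]
For given $r$, the sum over $u$ is $\prod_{p\mid6r}(1-p^{-\lambda})^{-1}\ll r^\varepsilon$. It remains to bound $\sum_rr^{-\lambda'}$ for $\lambda'>1/3$. This is at most $\prod_S(1-|S|^{-\lambda'})^{-1}$, over the nonabelian finite simple groups $S$. By their classification and order formulas there are $O(Y^{1/3})$ of these of order at most $Y$, the main contribution coming from the groups $PSL_2(q)$. So the product converges.
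\end{proof}

In particular, taking $\lambda=2/3$ gives
\begin{equation}\label{tail}
\sum_{w\in\cF_2,\ w>T}\frac{\sigma_0(w)^2}{w}\ll T^{-1/3}.
\end{equation}

\section{Scarcity of triality}\label{sec:scarce}

Let $T_k^+(X)$ and $T_k^-(X)$ be the numbers of orientable and non-orientable closed surfaces with $0<-\chi\le X$ that carry a self-trial graph with at most $k$ flag orbits.

\begin{theorem}\label{main}
As $X\to\infty$, the following hold.
\begin{enumerate}
\item For $k\le3$, both $T_k^+(X)$ and $T_k^-(X)$ are $X^{1/3+o(1)}$.
\item For $k\ge4$, we have $T_k^+(X)\asymp X$.
\item For $k=4,5$, we have $T_k^-(X)\asymp X/\sqrt{\log X}$.
\item For $k\ge6$, we have $T_k^-(X)\asymp X$.
\end{enumerate}
Each estimate remains true if only Class III graphs are allowed. Without this restriction, every non-orientable surface with $\chi<0$ is counted in Item 4.
\end{theorem}

We prove the upper bounds here, and the lower bounds in the next section. We use the classical theorem of Landau that the number of $m\le Y$ all of whose prime factors are $1$ modulo $3$ is $\asymp Y/\sqrt{\log Y}$.

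\begin{proof}[Proof of the upper bounds]
Only Items 1 and 3 require proof. Suppose first that $\M$ has at most three flag orbits, and hence at most two. By Propositions \ref{types} and \ref{cubes} and by \eqref{hurwitz}, the order $w=|A|$ lies in $\cF_3$ and is at most $84X$. The numbers of vertices, edges and faces are each a sum of at most two divisors of $w$. So each $w$ gives $O(\sigma_0(w)^6)$ values of $N$. By Lemma \ref{sparse} the total is $O(X^\lambda)$ for every $\lambda>1/3$.

Now let $\M$ be non-orientable with four or five flag orbits. Let $p$ be a prime dividing $\mu=\mu(A)$, and consider the quotient $D_p$ of Lemma \ref{dihedral}. Its kernel is characteristic, so $\theta$ acts on it. If $k=5$, the rotated four-group has trivial image, since the kernel on it is nontrivial and $\theta$-invariant. If $k=4$, the images of $t_x,t_y,t_z$ cannot all be trivial, so all are reflections. The image of $s$ is then trivial, since otherwise $\M$ would be orientable.

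In both cases, therefore, $s$ maps to the identity and the images of $t_x,t_y,t_z$ generate $D_p$. These images are not all equal, so they are three distinct reflections permuted cyclically by $\theta$. Thus $3$ divides $|\Aut D_p|=p(p-1)$, and $p\equiv1\pmod3$. Moreover $p$ divides $b$ but not $a$.

Write $|A|=w\mu$, with $w\in\cF_2$. Then $a$ and $b/\mu$ divide $w$. By \eqref{euler45}, $N$ is determined by $k,w,a,b/\mu$ and $\mu$. Here $\mu\le84X/w$, and all its prime factors are $1$ modulo $3$. By Landau's theorem and \eqref{tail}, the number of possible $N\le X$ is
\[
\ll\frac X{\sqrt{\log X}}\sum_{\substack{w\in\cF_2\\ w\le\sqrt X}}\frac{\sigma_0(w)^2}w+X\sum_{\substack{w\in\cF_2\\ w>\sqrt X}}\frac{\sigma_0(w)^2}w\ll\frac X{\sqrt{\log X}}.
\]
Together with Item 1, this proves the upper bound in Item 3.
\end{proof}

\section{New Class III graphs on many surfaces}\label{sec:new}

We now give families with one, four and six flag orbits that attain these bounds.

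\subsection{Regular maps}
For a prime $p\ge5$, let $\cP_p$ be the regular map whose group is generated in $SO_3(p)\cong PGL_2(p)$ by
\[
x=\operatorname{diag}(1,-1,-1),\qquad y=\operatorname{diag}(-1,1,-1),\qquad t=\tfrac23J-I,
\]
where $J$ is the all-ones matrix. Thus $t$ is the half-turn about $(1,1,1)$. Permuting the coordinates shows that $\cP_p$ is of Class IV. Class IV maps on these groups are studied in \cite{EHJ,FJS}.

Let $p\ge13$. The element $xt$ has trace $1/3$. Elements of order $p$ have trace $3$, and elements of order at most five have trace $3$, $-1$, $0$, $1$ or a root of $u^2-u-1$. So the order of $xt$ is at least six and prime to $p$. In particular the group is not contained in $S_4$ or $A_5$. It is not contained in a Borel subgroup, which has no four-group. It is not dihedral, since none of $x,y,z$ commutes with $t$. By Dickson's list of subgroups it contains $PSL_2(p)$. Its abelianization therefore has order at most two, so $\cP_p$ is non-orientable.

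We obtain an orientable Class IV map $\cP_p^+$ by pairing $x,y,t$ with a basis of $C_2^3$ and taking the subgroup they generate in $SO_3(p)\times C_2^3$.

\begin{proof}[Proof of the lower bound in Item 1]
By Lemma \ref{product}, $\cP_p\times\W$ and $\cP_p^+\times\W$ are regular maps of Class III, the first non-orientable and the second orientable. In each case $|G|\ll p^3$, and $p$ divides $|G|$ but not $n$. By \eqref{eulertrial}, $N$ is a positive multiple of $p$ with $N\ll p^3$. An integer $N\le X$ has at most $\log_2X$ prime factors, so each family gives $\gg X^{1/3}/(\log X)^2$ surfaces.
\end{proof}

\subsection{Edge-transitive graphs}
Let $A$ be a finite group generated by involutions $t_v$, indexed by $v\in V$. Suppose that it has an automorphism $\theta$ fixing $t_1$ and sending $t_x\mapsto t_y\mapsto t_z\mapsto t_x$. We use a standard construction of edge-transitive maps \cite{STW}. The flags are the pairs in $A\times V$, the group $V$ acts on the second coordinate, and $t(g,v)=(gt_v,v)$. Left multiplication by $A$ has four flag orbits. Applying $\theta$ to the first coordinate and $x\mapsto y\mapsto z\mapsto x$ to the second gives a triality. Equation \eqref{euler45} and the orientability test of Proposition \ref{types} apply, with $k=4$ and $s=t_1$.

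\begin{lemma}\label{swap}
If this graph is self-dual, then $A$ has an automorphism fixing $t_1$ and $t_x$ and exchanging $t_y$ and $t_z$.
\end{lemma}

\begin{proof}
The permutation $vtv$ sends $(g,u)$ to $(gt_{uv},u)$. So a word in the four permutations $vtv$ fixes $(g,u)$ exactly when the corresponding word in the $t_{uv}$ is trivial in $A$. Let $v\mapsto\bar v$ be the automorphism of $V$ exchanging $x$ and $y$. A duality conjugates $vtv$ to $\bar vt\bar v$ and sends $(1,1)$ to some $(g,u)$. Hence $t_v\mapsto t_{u\bar v}$ extends to an automorphism of $A$.

The permutations of the index set $V$ that extend in this way form a group. It contains the $3$-cycle $(x\,y\,z)$ and the odd permutation $v\mapsto u\bar v$, so it contains $(y\,z)$.
\end{proof}

\begin{example}\label{ex:or}
Let $j\ge1$ be prime to $7$, and let $A\cong D_{7j}$ be the generalized dihedral group of $\Z_7\times\Z_j$. Let $t_v$ be the reflection $u\mapsto c_v-u$, where
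\[
c_1=(0,0),\qquad c_x=(1,1),\qquad c_y=(2,1),\qquad c_z=(4,1).
\]
Doubling the first coordinate induces $\theta$. We have $a=7j$ and $b=7$, so $N=12j-2$. All the generators are reflections, so the graph is orientable. Since $t_1$ and $t_x$ generate $A$ and $t_y\ne t_z$, Lemma \ref{swap} shows that it is not self-dual.

Thus the orientable surface of genus $6j$ carries an edge-transitive Class III graph with $14j$ edges. These genera have density $1/7$, which proves Item 2.
\end{example}

\begin{example}\label{ex:nonor}
Let $m>1$ have all its prime factors $1$ modulo $3$, and choose $\omega\in\Z_m$ with $\omega^2+\omega+1=0$. Let $\Pi$ be the group of order $16$ generated by the Pauli matrices $P_x,P_y,P_z$. These are pairwise anticommuting involutions, permuted cyclically by an automorphism of $\Pi$. Write $\rho_c$ for the reflection $u\mapsto c-u$ of $\Z_m$, and let $A\le\Pi\times D_m$ be generated by
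\[
t_1=(-I,1),\qquad t_x=(P_x,\rho_1),\qquad t_y=(P_y,\rho_\omega),\qquad t_z=(P_z,\rho_{\omega^2}).
\]
The cyclic automorphism of $\Pi$ and multiplication by $\omega$ together induce $\theta$.

Since $(\omega-\omega^2)^2=-3$ is a unit, $(t_yt_z)^4$ generates the rotation subgroup $C_m$. The determinant on $\Pi$ agrees with the sign on $D_m$ for each generator, so $A/C_m\cong\Pi$. Thus $|A|=16m$, $a=2$ and $b=4m$, giving $N=8m-4$. The element $t_1=(t_yt_z)^{2m}$ is a square, so the graph is non-orientable.

An automorphism as in Lemma \ref{swap} would invert $(t_yt_z)^4$, and hence all of $C_m$. It would also send $(t_xt_y)^4$ to $(t_xt_z)^4$. Then $1-\omega^2=-(1-\omega)$, so $3=0$ in $\Z_m$, which is false. The graph is therefore of Class III, and Landau's theorem gives the lower bound in Item 3.
\end{example}

\subsection{Graphs with six orbits}
Our last family arranges three kinds of edges periodically around a cycle, in the spirit of the way \cite{AEM} converts a rotation into a triality.

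\begin{proposition}\label{necklace}
For every $m\ge1$, the non-orientable surface with $\chi=-m$ carries a self-trial graph with at most six flag orbits, and that with $\chi=-1176m$ carries such a graph of Class III.
\end{proposition}

\begin{proof}
Let $v_i$ be $x$, $y$ or $z$ according as $i\equiv0$, $1$ or $2\pmod3$. Take the flags to be $\Z_{3m}\times V$, with $V$ acting on the second coordinate, and let $t$ exchange
\[
(i,v_{i+1})\leftrightarrow(i+1,1),\qquad(i,v_{i+2})\leftrightarrow(i+1,v_{i+1}).
\]
Increasing $i$ by one while cycling $x,y,z$ is a triality. The maps $(i,v)\mapsto(i+3,v)$ and $(i,v)\mapsto(i,v_iv)$ are automorphisms. They generate an abelian group of order $2m$, which has six flag orbits.

For each $i\equiv0\pmod3$ there is one vertex. It consists of $(i,y)$, $(i,z)$, the eight flags of edges $i+1$ and $i+2$, and $(i+3,1)$, $(i+3,x)$. So there are $m$ vertices of degree six, and by triality $m$ faces of degree six. Hence $\chi=-m$. The closed walk
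\[
(1,z)\xrightarrow{t}(2,1)\xrightarrow{z}(2,z)\xrightarrow{t}(1,x)\xrightarrow{y}(1,z)
\]
would change the color of a flag three times, so the graph is non-orientable.

The monodromy group permutes the six orbits, and the kernel of this action is abelian. Since $7$ does not divide $6!$, it has no composition factor $L$. Lemma \ref{product} now gives a non-orientable Class III graph with at most six flag orbits. It has $1512m$ edges, and all its vertices and faces have degree $18$. Its Euler characteristic is $336m-1512m=-1176m$.
\end{proof}

This proves Item 4 and completes the proof of Theorem \ref{main}.

\section{Surfaces of squarefree characteristic}\label{sec:squarefree}

For regular maps, Lemma \ref{ranktwo} also leads to an exact classification. Let $\cP_p'$ be the regular map generated by $(x,1)$, $(y,1)$ and $(t,-1)$ in $SO_3(p)\times\{\pm1\}$, with $x,y,t$ as for $\cP_p$. It too is of Class IV.

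\begin{theorem}\label{squarefree}
Let $\M$ be a self-trial regular map with $\chi<0$.
\begin{enumerate}
\item If $\M$ is orientable of genus $g$, then $g-1$ is not squarefree.
\item If $\M$ is non-orientable and $-\chi$ is squarefree, then $\M$ is $\W$, the dual of $\W$, or one of $\cP_p$ and $\cP_p'$ for a prime $p\ge5$.
\end{enumerate}
In particular, Wilson's two maps are the only Class III regular maps of negative squarefree Euler characteristic.
\end{theorem}

We begin with a step common to both parts. Let $O(G)$ be the largest normal subgroup of odd order in $G$. Note that $n\ge5$, by \eqref{eulertrial}.

\begin{lemma}\label{core}
If the odd part of $N$ is squarefree, then $O(G)=1$, and for odd $p$ every elementary abelian $p$-section of $G$ has order at most $p^2$.
\end{lemma}

\begin{proof}
Let $p$ be odd. By \eqref{eulertrial} we have $|G|_p/n_p\le p$. So some Sylow $p$-subgroup $P$ has a cyclic subgroup $C\le\langle xt\rangle$ of index at most $p$. This proves the assertion on sections, and shows that $P'\le C$.

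By the Feit--Thompson theorem, $O=O(G)$ has a characteristic series with elementary abelian factors. By Lemma \ref{ranktwo}, $V$ acts trivially on each factor, and so by coprime action it centralizes $O$. The normal closure $K$ of $V$ has index at most two in $G$, and $K/K'$ is a $2$-group. Hence $O\le Z(K)\cap K'$. A standard consequence of transfer is that $Z(K)\cap K'\cap P\le P'$ \cite[IV.2.2]{Hup}. Thus $O\cap P\le C$. Now $x$ inverts $C$ and centralizes $O$, so $O\cap P=1$. This holds for every odd $p$, so $O=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squarefree}]
For Item 1, suppose that $g-1$ is squarefree. Since $G/G'\cong C_2^3$, the order $n$ is even and $g-1=|G'|(n-4)/n$. If $n\equiv2\pmod4$, this gives $|G'|_2\le2$. If $4\mid n$, it gives $|G'|_2\le(n/2)_2$, and $G'$ contains the element $(xt)^2$ of order $n/2$. In either case $G'$ has cyclic Sylow $2$-subgroups, and hence a normal $2$-complement. By Lemma \ref{core}, $G'$ is a cyclic $2$-group.

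The triality has order three, so it acts trivially on $G'$. Therefore $(xt)^2=(yt)^2=(zt)^2$. This element is inverted by each of $x$, $y$ and $xy$, so its square is trivial. Then $n\le4$, a contradiction.

For Item 2, equation \eqref{eulertrial} gives $|G|_2\le8$ if $4\nmid n$, and $|G|_2\le2n_2$ if $4\mid n$. In the second case $\langle x,t\rangle$ contains a Sylow $2$-subgroup of $G$. Since $V\le G$, the Sylow $2$-subgroups are in any case dihedral (possibly four-groups) or abelian of order eight. We use two classical theorems on a group $G$ with $O(G)=1$.
\begin{itemize}
\item If the Sylow $2$-subgroups are dihedral, then $G$ is a $2$-group, is $A_7$, or has a normal subgroup $PSL_2(q)$ or $PGL_2(q)$ of odd index, with $q$ odd \cite{GW}.
\item If they are abelian, then $G$ has a normal subgroup of odd index that is a direct product of a $2$-group and simple groups. Each simple factor is $PSL_2(2^f)$, $PSL_2(q)$ with $q\equiv\pm3\pmod8$, $J_1$, or a Ree group ${}^2G_2(3^{2f+1})$ \cite{Wal,Bom}.
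\end{itemize}
Our group is generated by involutions, so it has no proper normal subgroup of odd index. This leaves the following cases.

\mycase{$G$ is a $2$-group, a Ree group, or $A_7$.}
In a dihedral or abelian $2$-group, one of $x,y,z$ is central, giving $n\le2$. A simple Ree group has an elementary abelian subgroup of order $27$, contrary to Lemma \ref{core}. A four-subgroup of $A_7$ has four orbits on the seven points, and adjoining a double transposition leaves at least two. So none of these occurs.

\mycase{$G=PSL_2(8)$.}
The group $\Aut G$ has abelian Sylow $2$-subgroups, so no automorphism of order two exchanges $x$ and $y$. Thus $\M$ is of Class III, and is $\W$ or its dual.

\mycase{$G$ is $PSL_2(q)$, $PGL_2(q)$ or $PSL_2(q)\times C_2$, with $q=p^f$ odd.}
Here $q\ge5$, since $A_4$ and $S_4$ have no element of order $n\ge5$, and $f\le2$ by Lemma \ref{core}. The outer automorphism group of $PSL_2(q)$ then has order prime to three. So the triality acts on $G/Z(G)\le PGL_2(q)$ as conjugation by an element $h$ of order three.

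View $G/Z(G)$ inside $SO_3(\overline{\F}_p)$. The images of $x,y,z$ are half-turns about three orthogonal axes. We may choose an orthonormal basis along these axes that $h$ permutes cyclically. The image of $t$ is a half-turn commuting with $h$, so its axis is a non-isotropic eigenvector of $h$. Such a vector exists only if $p\ne3$, and is then a multiple of $(1,1,1)$. Hence $G/Z(G)$ defines $\cP_p$.

If $G=PSL_2(q)\times C_2$, the projection onto $C_2$ is invariant under the triality. It is therefore trivial on $V$ and nontrivial on $t$, and $\M=\cP_p'$.

\mycase{$G=J_1$.}
We use the facts about $J_1$ recorded in \cite{Jan,JLPW}. Its order is $175560$, its automorphisms are inner, and its element orders greater than four are $5,6,7,10,11,15,19$. We have $N=43890(n-4)/n$. This is divisible by $9$ for $n=7,10,19$, by $49$ for $n=11$, and by $121$ for $n=15$. If $n=5$, then $G$ is a quotient of the group of the map $\{5,5\}_5$, which has order $660$ \cite[Table 8]{CM}. So $n=6$.

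The group has an irreducible orthogonal module of dimension seven over $\F_{11}$, whose Brauer character takes the values $-1,1,-1$ on elements of orders $2,3,6$. Let $h$ be the element of order three inducing the triality. The character values show that $V$ and $\langle h,t\rangle$ each have a fixed space of dimension one. Both lines are nondegenerate, since these groups have order prime to $11$. Let $e$ span the first. Then $he=e$, because $\F_{11}$ has no nontrivial cube root of unity.

Put $\pi_V=\frac14(1+x+y+z)$ and $\pi_t=\frac12(1+t)$. These are orthogonal projections, and
\[
\frac{(\pi_te,\pi_te)}{(e,e)}=\operatorname{tr}(\pi_V\pi_t)=\tfrac18(7-3-1-3)=0.
\]
The vector $\pi_te$ lies on the nondegenerate line fixed by $\langle h,t\rangle$, so it is zero. Thus $te=-e$, and the line spanned by $e$ is invariant under $G$. This contradicts irreducibility.
\end{proof}

\section{Self-dual and self-Petrial regular maps}\label{sec:dual}

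Every orientable surface of positive genus carries a self-dual regular map, namely the classical one with a single vertex and a single face. On non-orientable surfaces, Lemma \ref{dihedral} separates the two kinds of duality. The third twuality of order two needs no separate treatment, since the self-Wilsonial maps are the geometric duals of the self-Petrial ones.

\begin{theorem}\label{dualities}
Among the non-orientable closed surfaces with $0<-\chi\le X$:
\begin{enumerate}
\item the number carrying a self-dual regular map is $X^{1/2+o(1)}$;
\item the number carrying a self-Petrial regular map is $(\eta+o(1))X$, for a constant $\eta$ with $1/9\le\eta<1$.
\end{enumerate}
\end{theorem}

We need cyclic covers of the kind used by Conder and Everitt \cite{CE}.

\begin{lemma}\label{covers}
Suppose that a non-orientable self-Petrial regular map has group $G_0$, degrees $d$ and $\ell$, and a character sending $x$ to $1$ and $y,t$ to $-1$. Then for every odd $c$ prime to $\ell$ there is a non-orientable self-Petrial regular map with
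\[
N=c\,|G_0|\frac{d-2}{4d}-\frac{|G_0|}{2\ell}.
\]
\end{lemma}

\begin{proof}
Let $\rho,\rho'$ be reflections generating $D_c$. Let $G\le G_0\times D_c$ be generated by $(x,1)$, $(y,\rho)$ and $(t,\rho')$. The $\ell$th power of $(yt,\rho\rho')$ generates $C_c$, and the character shows that $G/C_c\cong G_0$. It also shows that $d$ is even, so the new degrees are $d$ and $c\ell$. As $c$ is odd, the new map is non-orientable. It is self-Petrial because $y$ and $z$ have the same image in $D_c$. Now apply \eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dualities}]
Let $G$ be the group of a non-orientable regular map, and let $p$ be a prime dividing $\mu=\mu(G)$. In the quotient $D_p$ of Lemma \ref{dihedral}, exactly one of $x,y,z$ is trivial, and the other two and $t$ are reflections. The kernel is characteristic, so the trivial one is fixed by every self-twuality.

If the map is self-dual, the trivial one must be $z$, which makes the map orientable. So $\mu=1$ and $|G|\in\cF_2$. By \eqref{euler}, $N$ is determined by $|G|$ and its divisor $d$. The upper bound in Item 1 follows from \eqref{hurwitz} and Lemma \ref{sparse}.

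For the lower bound we use a family appearing in \cite{BNS,LT}. Let $j\ge3$ be odd, let $\rho,\rho'$ be reflections generating $D_j$, and take $x=(\rho,1)$, $y=(1,\rho)$, $t=(\rho',\rho')$ in $D_j\times D_j$. These generate the whole group, and $d=\ell=2j$, so $N=j^2-2j$. Exchanging the factors is a duality, and the map is non-orientable because $N$ is odd.

For Item 2, let $\mathcal S$ be the set of $N>0$ that occur. In a self-Petrial map the trivial element above is $x$. So $p$ divides $\ell$ but not $d$, and $G$ has the character required in Lemma \ref{covers} if $\mu>1$. Write $|G|=w\mu$. Then $w\in\cF_2$, and $d$ and $\ell/\mu$ divide $w$. Fix $T\ge3$. By \eqref{hurwitz} and \eqref{tail}, the maps with $w>T$ contribute $O(XT^{-1/3})$ values $N\le X$.

Suppose that $w\le T$, and let $c$ be the product of the primes greater than $T$ that divide $\mu$. Only finitely many $N$ arise with $c=1$, so assume $c>1$. The subgroup $\langle yt\rangle$ has index at most $T$. Its core is therefore a normal cyclic subgroup of index dividing $T!$, and contains a characteristic subgroup $C$ of $G$ of order $c$. The quotient $G_0=G/C$ satisfies the hypotheses of Lemma \ref{covers}, with degrees $d$ and $\ell_0=\ell/c$, and the formula there with this $c$ returns our $N$.

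Replacing $c$ by $c+2\ell_0i$ shows that $N+iq\in\mathcal S$ for all $i\ge0$, where
\[
q=2\ell_0|G_0|\frac{d-2}{4d}.
\]
The positive integer $q$ is bounded in terms of $T$, and has no prime factor greater than $T$. Let $Q$ be the least common multiple of $12$ and all the possible $q$. Let $\mathcal R_T$ be the union of the residue classes modulo $Q$ of these values of $N$. Then $\mathcal S$ contains all sufficiently large members of $\mathcal R_T$, and $\mathcal S\setminus\mathcal R_T$ has upper density $O(T^{-1/3})$. Letting $T\to\infty$ shows that $\mathcal S$ has a natural density $\eta$.

There is no regular map with $\chi=-p$ for a prime $p\equiv1\pmod{12}$ other than $13$ \cite{BNS}. By Dirichlet's theorem, $\mathcal R_T$ therefore contains no integer that is $1$ modulo $12$ and has no prime factor up to $T$. Such integers have density $\gg1/\log T$. For large $T$ this exceeds the $O(T^{-1/3})$ term, so $\eta<1$.

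Finally, take $G_0=S_4$ with $x=(12)(34)$, $y=(12)$ and $t=(23)$. This map is self-Petrial, by conjugation with $(14)(23)$, and non-orientable, since $zt$ has order three. The sign is the required character, and $d=4$, $\ell=3$. Lemma \ref{covers} gives $N=3c-4$ for every $c$ prime to $6$. Hence $\eta\ge1/9$.
\end{proof}

\section{Further directions}\label{sec:further}

Our estimates with exponents $1/3$ and $1/2$ do not identify the factors hidden in the $o(1)$, and we have not found the value of $\eta$. For triality, the lower bound can presumably be improved by combining several of the maps $\cP_p$. The difficulty is to tell when two such products lie on the same surface.

Six flag orbits suffice for a self-trial graph on every non-orientable surface of negative characteristic, and Theorem \ref{main} shows that five do not. It would be interesting to know the corresponding number for orientable surfaces, and for Class III graphs on either kind of surface.

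Theorem \ref{squarefree} also invites an extension to cubefree Euler characteristic. The Sylow subgroups are then still small, but Lemma \ref{ranktwo} no longer removes the normal subgroups of odd order, and solvable groups enter the classification.

\end{document}
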